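\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{smalltableaux,centertableaux}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rect}{\operatorname{rect}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sn}{\mathfrak{S}_n}

\title{A maximum principle and Sch\"utzenberger's conjecture on evacuation}
\author{Claude}
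\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"utzenberger conjectured that if two standard Young tableaux differ by a transposition of consecutive integers, then their evacuations differ by a single cycle of even length. We prove this for all shapes and all such transpositions. It follows from a more general statement: if two permutations differ by an adjacent transposition and have the same Robinson--Schensted shape, then their recording tableaux differ by one cycle of even length. We obtain the same conclusion for all iterated promotions of rectangular tableaux. The main tool is a maximum principle for Greene invariants, which we derive from the behaviour of minors under a perturbation of rank one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Evacuation is an involution on the standard Young tableaux of a given shape, introduced by Sch\"utzenberger in 1963 \cite{Sch}. To compute $\ev(T)$, one repeatedly deletes the smallest entry of $T$ and fills the hole by a Jeu de Taquin slide. The boxes are then numbered in the reverse of the order in which they were vacated. Under the Robinson--Schensted correspondence, evacuation describes the rotation of a permutation matrix by a half-turn. We refer to \cite{Stanley} for a survey of this operation and of the closely related promotion operator.

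\medskip

Suppose that $T'$ is a standard tableau obtained from $T$ by exchanging the entries $i$ and $i+1$. A sliding path may then take a different turn, which affects the later ones, and $\ev(T')$ may differ from $\ev(T)$ in every box but one. Sch\"utzenberger conjectured that the outcome is nevertheless rigid, see \cite[Conjecture 1]{DLMV}:
\begin{center}
\emph{the tableaux $\ev(T)$ and $\ev(T')$ differ by a single cycle, of even length.}
\end{center}
A second conjecture of his, left unpublished and recorded as \cite[Conjecture 2]{DLMV}, deals with the iterates of such a pair when the shape is a rectangle. We take it in the following form: for rectangular $T$ and $T'$, applying any power of promotion to both gives two tableaux which differ by a cycle of even length.

Desgroseilliers, Larose, Malvenuto and Vincent \cite{DLMV} obtained partial results on these conjectures, and to our knowledge the general case has remained open. In a related direction, Bhatnagar and Linial \cite{BL} studied the effect of an adjacent transposition on the shape of a permutation of $n$. Each partial sum of the row lengths changes by at most one, but the number of boxes which move can be of order $\sqrt{n}$. Thus one cannot hope to argue by following a bounded number of displaced boxes.

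\medskip

In this paper we prove both statements (Theorems \ref{thm_ev} and \ref{thm_pr}). They rest on a result about arbitrary permutations (Theorems \ref{thm_main} and \ref{thm_RS}). Let $w'$ be obtained from $w$ by exchanging two adjacent letters. If $w$ and $w'$ have the same shape, then their recording tableaux differ by one cycle of even length. If the shapes are different, no set of entries is permuted cyclically at all. We also obtain a version for the rectification of skew tableaux, and we show that, for every shape, there is a single cycle at each intermediate stage of the evacuation algorithm.

\medskip

The first step is to transpose the permutation matrix of the reading word. By Sch\"utzenberger's symmetry theorem, this turns Jeu de Taquin on an interval of entries into the restriction of a word to a factor. The two tableaux to be compared are then encoded by a function $\delta$ on a square grid, namely a difference of Greene invariants. In the main case $\delta$ takes only the values $0$ and $1$, and a second cycle would force a region containing one value to be surrounded by the other. We exclude this by showing that $\delta$ satisfies a maximum principle.

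To do so, we write the Greene invariants as degrees of minors, an idea due to Kirillov \cite{Kirillov} and developed by Noumi and Yamada \cite{NY}. We choose the matrices so that the adjacent transposition becomes a perturbation of rank one. Along the line joining the two matrices, all minors are then affine functions. A strict local extremum of their ratios would give a point of this line where one minor vanishes while its neighbours have a common sign, and classical determinantal identities forbid this. The argument is close in spirit to the link between Kasteleyn signs and discrete harmonic functions in the T-graphs of Kenyon and Sheffield \cite{KS}, although no result on dimers is used.

\medskip

Section \ref{sec_tab} collects the facts we need about the Robinson--Schensted correspondence. In Section \ref{sec_cycles}, we explain how the cycles relating two tableaux are read off from the function $\delta$. The maximum principle is established in Section \ref{sec_max}, first for minors and then for Greene invariants. Section \ref{sec_rec} applies it to recording tableaux. The results on evacuation and promotion are deduced in Section \ref{sec_ev}.

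\section{Tableaux and adjacent transpositions}\label{sec_tab}

Throughout, $n\geq 2$. We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. Words have distinct real letters, permutations are identified with their one-line notation, and tableaux are drawn in the English convention.

\subsection{The Robinson--Schensted correspondence}

We denote by $P(u)$ and $Q(u)$ the insertion and recording tableaux of a word $u$, and by $\sh(u)$ their shape. We write $u\equiv u'$ when $P(u)=P(u')$. Let $G_k(u)$ be the largest size of a union of $k$ increasing subsequences of $u$. For a skew standard tableau $T$ and an interval $J$, let $\rect(T|_J)$ be the rectification of the part of $T$ with entries in $J$, renumbered by $1,\ldots,|J|$. The following facts are classical, see \cite{Fulton}.
\begin{enumerate}
\item[(F1)] If $\sh(u)=\lambda$, then $G_k(u)=\lambda_1+\cdots+\lambda_k$ (Greene's theorem \cite{Greene}).
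\item[(F2)] The relation $\equiv$ is compatible with concatenation. Adding a letter at either end of $u$ adds one box to $\sh(u)$, and reversing $u$ transposes $P(u)$.
\item[(F3)] For $w\in\Sn$, we have $Q(w)=P(w^{-1})$.
\item[(F4)] For $w\in\Sn$, set $w^\#_j=n+1-w_{n+1-j}$. Then $Q(w^\#)=\ev(Q(w))$.
\item[(F5)] The rectification of a skew tableau is the insertion tableau of its row reading word.
\end{enumerate}

Let $\sgn(S)$ be the sign of the permutation obtained by reading the rows of a standard tableau $S$ from left to right, starting with the top row. Reifegerste \cite{Reifegerste} and Sj\"ostrand \cite{Sjostrand} proved that a permutation $w$ of shape $\lambda$ satisfies
\begin{equation}\label{eq_sign}
\sgn(w)=(-1)^{\lambda_2+\lambda_4+\cdots}\,\sgn(P(w))\,\sgn(Q(w)).
\end{equation}

\subsection{Recording tableaux along a flag of intervals}

For $w\in\Sn$ and an interval $J=[a,b]$ of $[n]$, we write $w|_J=w_a\cdots w_b$.

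\begin{defi}
A \emph{flag} is a sequence $\bJ=(J_0\subset J_1\subset\cdots\subset J_n)$ of intervals of $[n]$ with $|J_j|=j$. For $w\in\Sn$, we denote by $Q_\bJ(w)$ the standard tableau in which the entries $1,\ldots,j$ occupy the shape $\sh(w|_{J_j})$ for every $j$.
\end{defi}

This makes sense by (F2). The flag $J_j=[1,j]$ gives $Q(w)$, and the flag $J_j=[n-j+1,n]$ gives $\ev(Q(w))$.

Let $T$ be a skew standard tableau with $n$ entries, and let $w_T$ be the inverse of its row reading word. By (F3) and (F5), for every interval $J$ we have
\begin{equation}\label{eq_dual}
\rect(T|_J)=Q(w_T|_J).
\end{equation}
Exchanging the entries $i$ and $i+1$ of $T$ exchanges the letters in positions $i$ and $i+1$ of $w_T$. In other words, it replaces $w_T$ by $w_Ts_i$, where $s_i=(i\;\,i+1)$.

\subsection{Commuting insertions}

\begin{lem}\label{lem_commute}
Let $u$ be a word, and let $p<q$ be letters which do not occur in $u$.
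\begin{enumerate}
\item We have $\sh(up)\neq\sh(uq)$ if and only if $upq\equiv uqp$.
\item We have $\sh(pu)\neq\sh(qu)$ if and only if $pqu\equiv qpu$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F2), it suffices to prove (1). If $upq\equiv uqp$ and $\sh(up)=\sh(uq)$, then reverse insertion from the same box of the same tableau returns both $q$ and $p$, which is absurd.

Conversely, let $P$ be a tableau such that inserting $p$ into $P$ and inserting $q$ into $P$ give different shapes. We show that the two insertions commute, by induction on the number of rows of $P$. Let $\alpha\leq\beta$ be the positions in the first row of $P$ at which $p$ and $q$ land. If $\alpha=\beta$, both letters are appended or both bump the same letter, so that the shapes agree. Hence $\alpha<\beta$, and $p$ bumps a letter $p_1<q$. Therefore neither insertion changes the position at which the other letter lands, and the resulting first row does not depend on the order.

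If $q$ is appended to the first row, then in both orders only $p_1$ is inserted into the remaining rows. Otherwise $q$ bumps a letter $q_1>p_1$. Inserting $p_1$ and inserting $q_1$ into the remaining rows give different shapes, so these insertions commute by induction.
\end{proof}

\section{Cycles and height functions}\label{sec_cycles}

\subsection{The cycles of a pair of tableaux}

We regard a standard tableau as a bijection from its set of boxes to $[n]$.

\begin{defi}
Let $S$ and $S'$ be standard tableaux with $n$ entries. Let $\sigma$ be the partial permutation of $[n]$ which sends $S(\xi)$ to $S'(\xi)$ for each box $\xi$ common to the two shapes. A \emph{cycle} of $(S,S')$ is a periodic orbit of $\sigma$ with at least two elements. We say that $S$ and $S'$ \emph{differ by a cycle} if they have the same shape and $(S,S')$ has exactly one cycle.
\end{defi}

For the rest of this section, $S$ and $S'$ have the same shape, so that $\sigma\in\Sn$. Let $\lambda^j$ and $\mu^j$ be the shapes occupied by the entries $1,\ldots,j$ in $S$ and in $S'$ respectively.

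\begin{lem}\label{lem_onebox}
Assume that $\lambda^j\setminus\mu^j$ has at most one box for every $j$, and that $\{j\mid\lambda^j\neq\mu^j\}$ is a nonempty interval. Then $S$ and $S'$ differ by a cycle.
\end{lem}

\begin{proof}
The boxes of $\lambda^j\setminus\mu^j$ correspond to the entries $x$ such that $x\leq j<\sigma(x)$. A cycle $\gamma$ contains such an entry exactly when $j\in[\min\gamma,\max\gamma-1]$. By assumption, these intervals are pairwise disjoint and their union is a nonempty interval. If there were several of them, two distinct cycles would satisfy $\max\gamma=\min\gamma'$, which is impossible.
\end{proof}

\subsection{The height function}

\begin{defi}
The \emph{height function} of $(S,S')$ is the function on $[0,n]^2$ given by
\[
\delta(k,j)=(\lambda^j_1+\cdots+\lambda^j_k)-(\mu^j_1+\cdots+\mu^j_k).
\]
\end{defi}

Two distinct points of $\mathbb{Z}^2$ are called \emph{neighbours} if they are vertices of a common unit square. For $\Omega\subset\mathbb{Z}^2$, we denote by $\partial\Omega$ the set of points outside $\Omega$ which have a neighbour in $\Omega$.

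\begin{exa}
Take $S'=\ytableaushort{135,24}$\,.
\begin{enumerate}
\item For $S=\ytableaushort{123,45}$\,, we get $\sigma=(2\;3\;5\;4)$. The function $\delta$ equals $1$ at $(1,2)$, $(1,3)$ and $(1,4)$, and vanishes elsewhere.
\item For $S=\ytableaushort{124,35}$\,, we get $\sigma=(2\;3)(4\;5)$. Now $\delta$ equals $1$ only at $(1,2)$ and $(1,4)$, and each of these points is surrounded by zeros.
\end{enumerate}
\end{exa}

The next proposition shows that, when $\delta$ takes only the values $0$ and $1$, each cycle encloses a region in this way.

\begin{prop}\label{prop_region}
Assume that $\delta$ takes its values in $\{0,1\}$, and let $\gamma$ be a cycle of $(S,S')$. Then there exist a set $\Omega\subseteq[1,n-1]\times[\min\gamma,n-1]$ and a point $z\in\Omega$ such that $\delta$ is constant on $\partial\Omega$, with value $1-\delta(z)$.
\end{prop}

\begin{proof}
For a box $\xi$, set $\varepsilon_\xi(j)=\mathbf{1}_{S(\xi)\leq j}-\mathbf{1}_{S'(\xi)\leq j}$, and call $\xi$ \emph{active at time $j$} if $\varepsilon_\xi(j)\neq0$. The number of boxes of row $k$ which are active at time $j$ is
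\[
|\lambda^j_k-\mu^j_k|=|\delta(k,j)-\delta(k-1,j)|\leq1.
\]
The entries of an orbit $O$ of $\sigma$ occupy the same set of boxes in $S$ and in $S'$. Let $\delta_O(k,j)$ be the sum of $\varepsilon_\xi(j)$ over those boxes of this set which lie in the first $k$ rows. Then $\delta=\sum_O\delta_O$.

\medskip

We claim that on each square $\{k-1,k\}\times\{j-1,j\}$, at most one of the functions $\delta_O$ is nonconstant. Let $O_0$ be the orbit of $j$. For $O\neq O_0$, every box $\xi$ of $O$ satisfies $\varepsilon_\xi(j-1)=\varepsilon_\xi(j)$, so on the square $\delta_O$ does not depend on the time.

Suppose that $\delta_{O_1}$ is nonconstant on the square for some $O_1\neq O_0$. Then $O_1$ has a box in row $k$ which is active at both times, with the same sign $\varepsilon$. It is the only active box of this row at these times. Hence no other $\delta_O$ depends on the first coordinate on the square, and those with $O\neq O_0,O_1$ are constant. Moreover, $\delta(k,\cdot)-\delta(k-1,\cdot)=\varepsilon$ at both times. Since $\delta$ has values in $\{0,1\}$, this determines $\delta$ on the square and shows that it does not depend on the time. By subtraction, neither does $\delta_{O_0}$, which is therefore constant. The claim follows.

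\medskip

Let $j_0=\min\gamma$. The function $\delta_\gamma$ vanishes when $k\in\{0,n\}$, when $j<j_0$ and when $j=n$. The entry $j_0$ occupies different boxes in $S$ and in $S'$. These are not in the same row, for otherwise the left one would contain, in one of the two tableaux, an element of $\gamma$ smaller than $j_0$. Thus $\delta_\gamma(\cdot,j_0)$ is not identically zero.

Choose $\eta\in\{1,-1\}$ such that $\eta\delta_\gamma$ has a positive maximum, and let $\Omega$ be the set on which this maximum is attained. Then $\Omega$ is a nonempty subset of $[1,n-1]\times[j_0,n-1]$. If $z\in\Omega$ and $z'\in\partial\Omega$ are neighbours, the claim gives
\[
\eta\big(\delta(z)-\delta(z')\big)=\eta\big(\delta_\gamma(z)-\delta_\gamma(z')\big)>0.
\]
Hence $\delta(z)=(1+\eta)/2$ and $\delta(z')=(1-\eta)/2$. Every point of $\partial\Omega$ occurs in such a pair, which proves the proposition.
\end{proof}

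\section{A maximum principle}\label{sec_max}

\begin{defi}
A real function $\varphi$ on $[k_0,k_1]\times[j_0,j_1]$ \emph{satisfies the maximum principle} if, for every subset $\Omega$ of the interior $[k_0+1,k_1-1]\times[j_0+1,j_1-1]$ and every $z\in\Omega$, we have
\[
\min_{\partial\Omega}\varphi\leq\varphi(z)\leq\max_{\partial\Omega}\varphi.
\]
\end{defi}

This property is preserved by pointwise limits, and by composition with a monotone function.

\subsection{Minors under a perturbation of rank one}

Let $Z$ be an $N\times N$ matrix. For an interval $[a,b]$ of $[N]$ and $0\leq k\leq b-a+1$, let $\Delta_k^{[a,b]}(Z)$ be the minor of $Z$ with rows $[a,a+k-1]$ and columns $[b-k+1,b]$. The empty minor is $1$.

Fix intervals $[a_0,b_0]\subset\cdots\subset[a_L,b_L]$ of $[N]$, each obtained from the previous one by adding one element, the first having at least $n$ elements. For $(k,s)\in[0,n]\times[0,L]$, write $\Delta_{k,s}=\Delta_k^{[a_s,b_s]}$. We call the six points
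\[
(k,s)\pm(1,0),\qquad(k,s)\pm(0,1),\qquad(k,s)\pm(1,1)
\]
the \emph{hexagon} around $(k,s)$.

\begin{lem}\label{lem_hexagon}
Let $Z$ be a real matrix and let $(k,s)$ be an interior point such that $\Delta_{k,s}(Z)=0$. Then the six minors of $Z$ indexed by the hexagon around $(k,s)$ are neither all positive nor all negative.
\end{lem}

\begin{proof}
Write $[a_s,b_s]=[a,b]$. Reflecting $Z$ in its antidiagonal and reflecting all the intervals leaves the minors $\Delta_{k,s}$ unchanged. We may thus assume that $[a_{s-1},b_{s-1}]=[a,b-1]$.

Suppose first that $[a_{s+1},b_{s+1}]=[a-1,b]$. The Desnanot--Jacobi identity for the submatrix with rows $[a-1,a+k-1]$ and columns $[b-k,b]$ reads
\[
\Delta_{k,s}\,\Delta_k^{[a-1,b-1]}=\Delta_{k+1,s+1}\Delta_{k-1,s-1}+\Delta_{k,s+1}\Delta_{k,s-1}.
\]
The left-hand side vanishes, so the four minors on the right cannot have a common strict sign.

Suppose now that $[a_{s+1},b_{s+1}]=[a,b+1]$. For a set $K$, let $\langle K\rangle$ be the minor with columns $K$ and rows $[a,a+|K|-1]$. For $x_1<x_2<x_3$ outside $K$, we have the three-term Pl\"ucker relation (see for instance \cite{BFZ})
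\[
\langle Kx_2\rangle\langle Kx_1x_3\rangle=\langle Kx_1\rangle\langle Kx_2x_3\rangle+\langle Kx_3\rangle\langle Kx_1x_2\rangle,
\]
where juxtaposition stands for union. Put $l=b-k+1$ and $Y=\langle\{l-1\}\cup[l+1,b]\rangle$. Since $\Delta_{k,s}=0$, the choice $K=[l+1,b]$ and $(x_1,x_2,x_3)=(l-1,l,b+1)$ gives
\[
0=Y\Delta_{k+1,s+1}+\Delta_{k,s+1}\Delta_{k+1,s}.
\]
For $k\geq2$, the choice $K=[l+1,b-1]$ and $(x_1,x_2,x_3)=(l-1,l,b)$ gives
\[
\Delta_{k-1,s-1}\,Y=\Delta_{k-1,s}\Delta_{k,s-1}.
\]
This also holds for $k=1$, because then $Y=\Delta_{1,s-1}$. Eliminating $Y$, we obtain
\[
\Delta_{k-1,s}\Delta_{k,s-1}\Delta_{k+1,s+1}+\Delta_{k-1,s-1}\Delta_{k,s+1}\Delta_{k+1,s}=0,
\]
which is impossible if the six minors have a common strict sign.
\end{proof}

\begin{prop}\label{prop_minors}
Let $Z$ and $Z'$ be real matrices such that $Z'-Z$ has rank at most one and $\Delta_z(Z)>0$ for all $z\in[0,n]\times[0,L]$. Then the function $z\mapsto\Delta_z(Z')/\Delta_z(Z)$ satisfies the maximum principle.
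\end{prop}

\begin{proof}
Write $Z'=Z+\bu\bv^{\tr}$. If $\Delta_z$ has row set $R$ and column set $C$, then for all real $\theta$,
\[
\Delta_z(Z+\theta\,\bu\bv^{\tr})=\Delta_z(Z)\,\big(1+\theta\varphi(z)\big),
\qquad\text{where}\qquad
\varphi(z)=\bv_C^{\tr}\,(Z_{R,C})^{-1}\bu_R.
\]
It suffices to show that $\varphi$ satisfies the maximum principle. The bilinear form $\varphi(z)$ in $(\bu,\bv)$ involves exactly the coordinates of $\bu$ indexed by $R$ and those of $\bv$ indexed by $C$. So for $z$ interior, this form is nonzero and differs from each of the forms attached to the hexagon around $z$. By continuity, we may assume that $(\bu,\bv)$ is generic, so that the same holds for their values.

Suppose that the maximum or the minimum of $\varphi$ on $\Omega\cup\partial\Omega$ is attained at a point $z\in\Omega$. Then the six numbers $\varphi(z)-\varphi(z')$, for $z'$ in the hexagon around $z$, have a common strict sign. The matrix $\widetilde{Z}=Z-\bu\bv^{\tr}/\varphi(z)$ satisfies
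\[
\Delta_z(\widetilde{Z})=0
\qquad\text{and}\qquad
\Delta_{z'}(\widetilde{Z})=\Delta_{z'}(Z)\,\frac{\varphi(z)-\varphi(z')}{\varphi(z)},
\]
in contradiction with Lemma \ref{lem_hexagon}. Both extrema are therefore attained on $\partial\Omega$.
\end{proof}

\subsection{Greene invariants as degrees}\label{subsec_degrees}

Fix $w\in\Sn$ and $i\in[n-1]$ such that $p=w_i$ is smaller than $q=w_{i+1}$, and set $w'=ws_i$. Let $N=2n^2$ and $c=2ni$. We place the positions of $w$ inside $[N]$ by setting
\[
\pi(\alpha)=\begin{cases}2n\alpha&\text{if }\alpha\leq i,\\2n(\alpha-1)&\text{if }\alpha\geq i+1.\end{cases}
\]
The \emph{site} of a letter $v\in[n]$ is $x_v=\pi(w^{-1}(v))$. Thus $x_p=x_q=c$, and the sites of any other two letters are at distance at least $2n$. If $x_v<x_{v'}$, then $v$ precedes $v'$ in both $w$ and $w'$.

For two sets of $k$ integers, write $I\leq I'$ if, for every $r$, the $r$-th smallest element of $I$ is at most that of $I'$. Let $W$ be the $N\times N$ matrix with entries $W_{x,y}=\binom{y}{x}$. By a theorem of Gessel and Viennot \cite{GV}, its minor with rows $I$ and columns $I'$ is positive if $I\leq I'$, and is zero otherwise.

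\begin{defi}
Let $t$ be an indeterminate, and let $E_{x,y}$ denote the matrix units. Set
\[
Z=WA_1WA_2\cdots WA_nW,\qquad\text{where}\qquad A_v=1+tE_{x_v,x_v}.
\]
Let $Z'$ be the same product with $A_p=1+tE_{c,c}$ replaced by $A'_p=1+tE_{c,c+1}$.
\end{defi}

Since $A'_p-A_p$ has only one nonzero row, $Z'-Z$ has rank at most one.

\begin{prop}\label{prop_degree}
Let $[a,b]$ be an interval of $[N]$ containing $[c-n,c+n]$, let $J=\pi^{-1}([a,b])$, and let $0\leq k\leq n$. Then $\Delta_k^{[a,b]}(Z)$ and $\Delta_k^{[a,b]}(Z')$ are nonzero polynomials in $t$ with nonnegative coefficients. Their degrees are $G_k(w|_J)$ and $G_k(w'|_J)$ respectively.
\end{prop}

\begin{proof}
Assume $k\geq1$, the case $k=0$ being trivial. The only nonzero minors of $A_v$ are the principal ones. The one indexed by $I$ equals $1+t$ if $x_v\in I$, and $1$ otherwise. The principal minors of $A'_p$ equal $1$. Its other nonzero minors equal $t$: their row set contains $c$ but not $c+1$, and their column set is obtained from it by replacing $c$ by $c+1$.

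By the Cauchy--Binet formula, each of the two minors in the statement is a sum over \emph{configurations}. A configuration is a sequence
\[
I_1\leq I_1^+\leq I_2\leq I_2^+\leq\cdots\leq I_n\leq I_n^+
\]
of $k$-subsets of $[a,b]$ such that, for each $v$, the minor of $A_v$ with rows $I_v$ and columns $I_v^+$ is nonzero (with $A'_p$ in place of $A_p$ in the case of $Z'$). Its contribution is a positive multiple of the product of these $n$ minors. We say that it \emph{scores} the letter $v$ if the $v$-th of these minors has degree $1$. We have to show that configurations exist, and that the largest number of letters scored is the relevant Greene invariant.

\medskip

\emph{Upper bound.} If $v$ is scored, then $x_v\in I_v\subseteq[a,b]$, so $v$ is a letter of $w|_J$. Assign to $v$ the rank $r$ of $x_v$ in $I_v$. If $v<v'$ are assigned the same rank, then $x_v\leq x_{v'}$, with equality only if $(v,v')=(p,q)$. Hence $v$ precedes $v'$ in $w$. In the case of $Z'$, equality cannot occur, since scoring $p$ moves the element of rank $r$ from $c$ to $c+1$. Hence $v$ precedes $v'$ in $w'$. In both cases, the scored letters form a union of $k$ increasing subsequences.

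\medskip

\emph{Lower bound.} Take $k$ disjoint, possibly empty, increasing subsequences of $w|_J$ (respectively of $w'|_J$), and call their letters \emph{used}. We construct a configuration which scores all used letters.

Let $X$ be the set of sites in $[a,b]$. For each subsequence, choose a weakly increasing map $f:[n]\to X$ such that $f(v)=x_v$ for all its letters $v$. Let $y_1(v)\leq\cdots\leq y_k(v)$ be the values at $v$ of these $k$ maps, arranged in order. Each $y_r$ is weakly increasing.

For each letter $v$ of $w|_J$, define an integer $r_v$ as follows.
\begin{itemize}
\item If $v$ is used, then $r_v$ is an index $r$ such that $y_r(v)=x_v$. We take the smallest one if $x_v<c$ or $v=q$, and the largest one if $x_v>c$ or $v=p$.
\item If $v$ is not used, then $r_v=1$ if $x_v<c$, $r_v=k$ if $x_v>c$ or $v=p$, and $r_v=0$ if $v=q$.
\end{itemize}
Observe that $r_v=1$ whenever $x_v=\min X<c$, and that $r_v=k$ whenever $x_v=\max X>c$. We also have
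\begin{equation}\label{eq_ranks}
r_q\leq r_p,\quad\text{with strict inequality in the case of $w'$ if $p$ is used.}
\end{equation}
This is clear unless $p$ and $q$ are both used. In that case, $r_p$ counts the maps with $f(p)\leq c$, and $r_q-1$ counts those with $f(q)<c$. The second family is contained in the first. The maps attached to the subsequences containing $p$ and $q$ lie in the first family but not in the second. For $w'$ these two subsequences are distinct, and \eqref{eq_ranks} follows.

Now set $\rho(x_{v'},v)=r_{v'}$ for each site $x_{v'}\in X\setminus\{c\}$ and all $v\in[n]$. Set $\rho(c,v)=r_p$ for $v\leq p$, and $\rho(c,v)=r_q$ for $v>p$. Define
\[
h_r(v)=y_r(v)+r-\rho\big(y_r(v),v\big).
\]
We have $-n<h_r(v)-y_r(v)\leq n$, while distinct sites are at distance at least $2n$. It follows that $h_r(v)$ is strictly increasing in $r$ and, by \eqref{eq_ranks}, weakly increasing in $v$.

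Let us check that $h_r(v)\geq a$. If $y_r(v)>\min X$, then $h_r(v)>\min X$. If $y_r(v)=\min X<c$, then $h_r(v)=\min X+r-1$. If $y_r(v)=c$, then $h_r(v)>c-n$. The inequality $h_r(v)\leq b$ is obtained in the same way.

The sets $I_v=\{h_1(v),\ldots,h_k(v)\}$ thus form a weakly increasing sequence of $k$-subsets of $[a,b]$, and $h_{r_v}(v)=x_v$ for each used letter $v$. Taking $I_v^+=I_v$ for all $v$ gives the required configuration, except in the case of $w'$ when $p$ is used. In this last case, the maximality of $r_p$ shows that $c+1\notin I_p$, and \eqref{eq_ranks} shows that $h_{r_p}(p+1)\geq c+1$. We may therefore take $I_p^+=(I_p\setminus\{c\})\cup\{c+1\}$, and then $p$ is scored as well.
\end{proof}

\subsection{The maximum principle for Greene invariants}

We keep the notation of Section \ref{subsec_degrees}.

\begin{thm}\label{thm_max}
Let $\bJ$ be a flag, and let $m$ be the smallest index such that $J_m$ contains both $i$ and $i+1$. Then the function
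\[
\delta(k,j)=G_k(w|_{J_j})-G_k(w'|_{J_j}),\qquad(k,j)\in[0,n]\times[m,n],
\]
takes its values in $\{0,1\}$ and satisfies the maximum principle.
\end{thm}

\begin{proof}
The first assertion is as in \cite{BL}. Every increasing subsequence of $w'|_{J_j}$ is one of $w|_{J_j}$, and the converse holds after deleting the letter $q$.

To each $J_j=[\alpha,\beta]$ with $j\geq m$, attach the interval $[\pi(\alpha)-n,\pi(\beta)+n]$ of $[N]$, which contains $[c-n,c+n]$. Passing from $j$ to $j+1$ moves one of its endpoints by $2n$. Performing these moves one unit at a time, we get intervals $[a_0,b_0]\subset\cdots\subset[a_L,b_L]$ such that $\pi^{-1}([a_s,b_s])=J_{j(s)}$, where $j(s)$ goes from $m$ to $n$ by steps equal to $0$ or $1$. By Proposition \ref{prop_degree},
\[
\delta\big(k,j(s)\big)=-\lim_{t\to+\infty}\frac{1}{\log t}\,\log\frac{\Delta_{k,s}(Z')}{\Delta_{k,s}(Z)}.
\]
Proposition \ref{prop_minors} applies for every real $t>1$. Hence $(k,s)\mapsto\delta(k,j(s))$ satisfies the maximum principle on $[0,n]\times[0,L]$.

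Finally, let $\Omega$ be a set of interior points of $[0,n]\times[m,n]$. Its preimage $\widetilde{\Omega}$ under the surjection $(k,s)\mapsto(k,j(s))$ consists of interior points, and $\partial\widetilde{\Omega}$ is mapped into $\partial\Omega$. The inequalities for $\Omega$ thus follow from those for $\widetilde{\Omega}$.
\end{proof}

\section{Cycles between recording tableaux}\label{sec_rec}

\subsection{Uniqueness of the cycle}

\begin{thm}\label{thm_main}
Let $w\in\Sn$ and $w'=ws_i$ have the same shape. Then, for every flag $\bJ$, the tableaux $Q_\bJ(w)$ and $Q_\bJ(w')$ differ by a cycle.
\end{thm}

\begin{proof}
We may assume that $p=w_i<q=w_{i+1}$. We use the notation of Section \ref{sec_cycles} for $S=Q_\bJ(w)$ and $S'=Q_\bJ(w')$, and we define $m$ as in Theorem \ref{thm_max}. The interval $J_{m-1}$ contains exactly one of $i$ and $i+1$. By (F1), replacing $w$ and $w'$ by $w^\#$ and $(w')^\#=w^\#s_{n-i}$ and reflecting the flag does not change $S$ and $S'$. So we may assume that $i\in J_{m-1}$.

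Let $j<m$. If $i\notin J_j$, then $w|_{J_j}=w'|_{J_j}$. Otherwise
\[
w|_{J_j}=u_jp\qquad\text{and}\qquad w'|_{J_j}=u_jq,
\]
where each of the words $u_j$ is a suffix of the following ones. We distinguish two cases.

\medskip

\emph{Case 1: $\lambda^j\neq\mu^j$ for some $j<m$.} Let $j_0$ be the smallest such index. By Lemma \ref{lem_commute}, we have $u_{j_0}pq\equiv u_{j_0}qp$. Hence $u_jpq\equiv u_jqp$ for $j_0\leq j<m$, and the same lemma gives $\lambda^j\neq\mu^j$ for these $j$. Each of these two shapes is obtained by adding one box to $\sh(u_j)$. For $j\geq m$, we have $w|_{J_j}\equiv w'|_{J_j}$ by (F2), so $\lambda^j=\mu^j$. We conclude by Lemma \ref{lem_onebox}.

\medskip

\emph{Case 2: $\lambda^j=\mu^j$ for all $j<m$.} Put $u=u_{m-1}$. Inserting $p$ or $q$ into $P(u)$ creates the same box. By the row bumping lemma \cite[Section 1.1]{Fulton}, the next box is created weakly above it for the word $upq$, and strictly below it for $uqp$. Thus $\lambda^m\neq\mu^m$, and $m$ belongs to a cycle of $(S,S')$.

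Suppose that there is another cycle $\gamma$. The entries smaller than $m$ are fixed by $\sigma$, so $\min\gamma>m$. The height function $\delta$ of $(S,S')$ vanishes for $j<m$. By (F1), it coincides for $j\geq m$ with the function of Theorem \ref{thm_max}. In particular, its values lie in $\{0,1\}$. Proposition \ref{prop_region} now provides a set $\Omega\subseteq[1,n-1]\times[m+1,n-1]$ and a point $z\in\Omega$ such that $\delta=1-\delta(z)$ on $\partial\Omega$. This contradicts the maximum principle.
\end{proof}

\subsection{Parity and unequal shapes}

After standardisation, Theorem \ref{thm_main} applies to arbitrary words. We obtain further information by applying it to suitable extensions of $w$ and $w'$.

\begin{lem}\label{lem_padding}
Let $u$ and $u'$ be two words with the same set of letters.
\begin{enumerate}
\item If $P(u)\neq P(u')$, there is a word $B$ such that $\sh(uB)\neq\sh(u'B)$.
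\item There is a word $C$ such that $\sh(uC)=\sh(u'C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_1<\cdots<v_d$ be the letters of $u$, and set $v_{d+1}=+\infty$.

(1) Let $u_{\leq r}$ be the subword of $u$ formed by $v_1,\ldots,v_r$. Its shape is the one occupied by these letters in $P(u)$. By (F1), there exist $r$ and $k$ such that $G_k(u_{\leq r})\neq G_k(u'_{\leq r})$. Let $B$ be a concatenation of $k$ increasing blocks of length $d+1$, with letters strictly between $v_r$ and $v_{r+1}$, the letters of each block being larger than those of the following blocks. An increasing subsequence of $uB$ meets at most one block. A largest union of $k$ increasing subsequences must meet every block, since $u$ has only $d$ letters. Each of its subsequences then contains only letters of $u$ which are at most $v_r$. Therefore $G_k(uB)=G_k(u_{\leq r})+k(d+1)$, and likewise for $u'$.

(2) Let $C=C_d\cdots C_1$, where $C_r$ is an increasing word of length $(d+1)(d+1-r)$ with letters strictly between $v_r$ and $v_{r+1}$. Again, an increasing subsequence of $uC$ meets at most one block. For $k\leq d$, the choice of the lengths forces a largest union of $k$ increasing subsequences to meet each of $C_1,\ldots,C_k$. It then contains no letter of $u$ larger than $v_k$. The subsequences $v_rC_r$ for $r\leq k$ show that
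\[
G_k(uC)=k+|C_1|+\cdots+|C_k|.
\]
For $k=d$, this is the length of $uC$. Hence $\sh(uC)$ does not depend on the order of the letters of $u$.
\end{proof}

\begin{thm}\label{thm_RS}
Let $w\in\Sn$ and $w'=ws_i$.
\begin{enumerate}
\item If $\sh(w)=\sh(w')$, then $P(w)=P(w')$, and $Q(w)$ and $Q(w')$ differ by a cycle of even length.
\item If $\sh(w)\neq\sh(w')$, then the pair $(Q(w),Q(w'))$ has no cycle.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $(Q(w),Q(w'))$ has a cycle $\gamma$. We claim that $\sh(wB)=\sh(w'B)$ for every word $B$ in new letters. Indeed, by Lemma \ref{lem_padding}(2), there is a word $C$ such that $wBC$ and $w'BC$ have the same shape. Their recording tableaux extend $Q(w)$ and $Q(w')$, so $\gamma$ is one of their cycles. By Theorem \ref{thm_main}, it is the only one. The entries larger than $n$ therefore occupy the same boxes in both tableaux, which proves the claim.

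Taking $B$ empty gives (2). If $\sh(w)=\sh(w')$, then $Q(w)$ and $Q(w')$ differ by a cycle, by Theorem \ref{thm_main}. The claim and Lemma \ref{lem_padding}(1) give $P(w)=P(w')$. By \eqref{eq_sign}, the tableaux $Q(w)$ and $Q(w')$ then have opposite signs, so the cycle has even length.
\end{proof}

\begin{rem}
The equality $P(w)=P(w')$ in (1) is a known property of the weak order on tableaux, see \cite{Melnikov,Taskin}. We have included a proof because it follows so quickly from Theorem \ref{thm_main}.
\end{rem}

\begin{cor}\label{cor_rect}
Let $T$ and $T'$ be skew standard tableaux of the same shape which differ by a transposition of consecutive integers. If their rectifications have the same shape, then these rectifications differ by a cycle of even length.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm_RS}(1) to $w_T$ and $w_{T'}$, and use \eqref{eq_dual}.
\end{proof}

\section{Evacuation and promotion}\label{sec_ev}

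In this section, $T$ and $T'$ are standard Young tableaux of the same straight shape, with $n$ entries, which differ by the transposition of $i$ and $i+1$.

\subsection{Evacuation}

For $0\leq d\leq n$, let $\ev_d(T)$ be the state of the evacuation algorithm after $d$ slides. It consists of $\rect(T|_{[d+1,n]})$, together with the entries $n,n-1,\ldots,n-d+1$ written in the successively vacated boxes. Thus $\ev_0(T)=T$ and $\ev_n(T)=\ev(T)$. The first assertion below is Sch\"utzenberger's conjecture.

\begin{thm}\label{thm_ev}\
\begin{enumerate}
\item The tableaux $\ev(T)$ and $\ev(T')$ differ by a cycle of even length.
\item For every $d$, the tableaux $\ev_d(T)$ and $\ev_d(T')$ differ by a cycle.
\end{enumerate}
\end{thm}

\begin{proof}
Set $w=w_T$ and $w'=w_{T'}=ws_i$. By \eqref{eq_dual}, we have $Q(w)=T$ and $Q(w')=T'$. By (F4),
\[
\ev(T)=Q(w^\#)\qquad\text{and}\qquad\ev(T')=Q(w^\#s_{n-i}).
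\]
These tableaux have the same shape, so (1) follows from Theorem \ref{thm_RS}(1).

For (2), consider the flag given by $J_j=[d+1,d+j]$ for $j\leq n-d$, and by $J_j=[n-j+1,n]$ for $j\geq n-d$. By \eqref{eq_dual}, we have $\ev_d(T)=Q_\bJ(w)$ and $\ev_d(T')=Q_\bJ(w')$, and Theorem \ref{thm_main} applies.
\end{proof}

\begin{exa}\
\begin{enumerate}
\item The cycle may contain every entry except $1$. For
\[
T=\ytableaushort{1246,357}\quad\text{and}\quad T'=\ytableaushort{1247,356}\,,
\quad\text{we find}\quad
\ev(T)=\ytableaushort{1357,246}\quad\text{and}\quad\ev(T')=\ytableaushort{1235,467}\,,
\]
which differ by $(2\;4\;6\;7\;5\;3)$.
\item At an intermediate stage, the length of the cycle may be odd. For
\[
T=\ytableaushort{123,456}\quad\text{and}\quad T'=\ytableaushort{124,356}\,,
\quad\text{we find}\quad
\ev_3(T)=\ytableaushort{123,456}\quad\text{and}\quad\ev_3(T')=\ytableaushort{134,256}\,,
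\]
which differ by $(2\;3\;4)$.
\end{enumerate}
\end{exa}

\subsection{Promotion on rectangles}

The \emph{promotion} operator is $\pr=\ev_1$. For $0\leq d\leq n$, the entries $1,\ldots,n-d$ of $\pr^d(T)$ form the tableau $\rect(T|_{[d+1,n]})$.

Assume now that the shape is a rectangle. Then $\pr^n$ is the identity, see \cite{Haiman,Stanley}. Let $T^\vee$ be obtained by rotating $T$ by a half-turn and replacing each entry $x$ by $n+1-x$. Conjugation by this involution turns $\pr$ into its inverse, so
\begin{equation}\label{eq_vee}
\big(\pr^d(T)\big)^\vee=\pr^{n-d}(T^\vee).
\end{equation}
In particular, the positions of the $d$ largest entries of $\pr^d(T)$ are determined by $T^\vee|_{[n-d+1,n]}$, that is, by $T|_{[1,d]}$.

\begin{thm}\label{thm_pr}
If the shape of $T$ and $T'$ is a rectangle, then $\pr^d(T)$ and $\pr^d(T')$ differ by a cycle of even length for every $d\in\mathbb{Z}$.
\end{thm}

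\begin{proof}
We may assume that $0\leq d<n$. Promotion is the composition of a cyclic permutation of the boxes of the sliding path with a cyclic permutation of $[n]$. In a rectangle, all sliding paths have the same length. Hence promotion multiplies the signs of all tableaux by the same factor, and $\pr^d(T)$ and $\pr^d(T')$ have opposite signs. It remains to show that they differ by a cycle.

If $d<i$, then $T|_{[1,d]}=T'|_{[1,d]}$, so the $d$ largest entries have the same positions in $\pr^d(T)$ and $\pr^d(T')$. The other entries form the tableaux $\rect(T|_{[d+1,n]})$ and $\rect(T'|_{[d+1,n]})$, which therefore have the same shape. We conclude by Corollary \ref{cor_rect}.

If $d>i$, we use \eqref{eq_vee}. The tableaux $T^\vee$ and $(T')^\vee$ differ by $s_{n-i}$ and $n-d<n-i$, so the previous case applies.

Finally, let $d=i$. Set $w=w_T$, and define $\lambda^j$ and $\mu^j$ as in Section \ref{sec_cycles} for the pair $(\pr^i(T),\pr^i(T'))$. For $1\leq j\leq n-i$, equation \eqref{eq_dual} gives
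\[
\lambda^j=\sh(w_{i+1}u_j)\qquad\text{and}\qquad\mu^j=\sh(w_iu_j),
\qquad\text{where}\qquad u_j=w_{i+2}\cdots w_{i+j}.
\]
Both shapes are obtained by adding a box to $\sh(u_j)$, so $\lambda^j\setminus\mu^j$ has at most one box. By Lemma \ref{lem_commute}(2) and (F2), if the shapes differ at the index $j$, they differ at every index in $[j,n-i]$.

Apply the same argument to $T^\vee$ and $(T')^\vee$, and take complements in the rectangle using \eqref{eq_vee}. We find that, for $j\geq n-i$, the set $\lambda^j\setminus\mu^j$ again has at most one box, and that if the shapes differ at $j$, they differ at every index in $[n-i,j]$. Thus $\{j\mid\lambda^j\neq\mu^j\}$ is an interval. It is nonempty because $\pr^i(T)\neq\pr^i(T')$, and Lemma \ref{lem_onebox} completes the proof.
\end{proof}

\end{document}
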